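\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\A}{\mathcal A}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Betti numbers above the critical dimension]{Thresholds, limit theorems and lower tails for Betti numbers above the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{multiparameter random simplicial complex, Betti number, central limit theorem, large deviation, missing face.}

\begin{abstract}
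We study the homology of the multiparameter random simplicial complex above its critical dimension, for arbitrary exponents. In each such dimension the Betti number is governed by one explicit join of simplex boundaries. This yields the vanishing threshold, which answers a question of Fowler, a Poisson limit at the threshold, and a strong law and a central limit theorem everywhere beyond it. We also find the logarithmic order of the lower tail throughout the setting of Owada and Samorodnitsky. Their conjectured order is correct exactly when an explicit inequality between the exponents holds. Otherwise a small set of vertices of high degree destroys the homology at a polynomially lower cost.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sparse homology that a random simplicial complex carries above its dominant dimension. We work with the \emph{multiparameter random simplicial complex} of Costa and Farber \cite{CF1,CF3}. Its vertex set is $[n]=\{1,\dots,n\}$, and an $i$-face whose boundary is present is inserted with probability $p_i=n^{-\al_i}$. The Linial--Meshulam complexes and the clique complexes of random graphs and hypergraphs are special cases.

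For generic exponents one Betti number, in the \emph{critical dimension} $k$, is much larger than the others. Limit theorems for it appear in \cite{OST}, and rational homology below it vanishes with high probability \cite{Fowler}. In a dimension $m>k$, Fowler \cite{Fowler} found the vanishing threshold when $p_{m+1}\ne1$, and Kahle \cite{Kahle09} had found it for clique complexes. Fowler posed the remaining case $p_{m+1}=1$ as his Open Problem 1, and suggested that the answer depends on the last index $i\le m$ with $p_i\neq 1$. Kogan \cite{Kogan} recently proved collapsibility under Fowler's sufficient condition for vanishing.

The work closest to ours is that of Owada and Samorodnitsky \cite{OS}. For $m>k$ and $0<\al_{m+1}<\infty$ they proved a strong law of large numbers (SLLN) for the $m$th Betti number. They obtained a central limit theorem (CLT) under a further condition on triple intersections of simplices. They also bounded the lower tail probability from below, and conjectured that the logarithmic order of their bound is the true one.

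We remove both the extra condition in the CLT and the restriction on $\al_{m+1}$. When $\al_{m+1}=0$ every simplex boundary in dimension $m$ is filled, and the homology is carried by a different sphere. Identifying that sphere also solves Fowler's problem. We then settle the conjecture of \cite{OS}. It is false on an open set of exponents, and we determine the correct order for all exponents considered there.

Section \ref{sec:setup} defines the model and states the results. Section \ref{sec:proofs} contains the proofs, apart from two moment estimates, which are in the Appendix.

Three comments on the scope are in order. First, we do not treat the boundary case $\psi_m=1$, in the notation below. Second, in one regime outside the setting of \cite{OS}, our two bounds on the logarithm of the lower tail differ by a factor $\log n$. Third, Betti numbers are taken over $\mathbb Q$. This is used only in Proposition \ref{p:construct}$(iii)$; all other proofs work over any field.

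We write $V(K)$ for the vertex set of a complex $K$, $K[U]$ for the subcomplex induced on $U$, and $f_i(K)$ for the number of $i$-faces. We put $f(K,x)=\sum_{F\in K}x^{|F|}$, the empty face included, and compare polynomials coefficientwise. The $i$-simplex is $\Delta^i$ and $*$ is the join. Minimum and maximum are $\wedge$ and $\vee$. Positive constants $c,C$ do not depend on $n$ and may vary between occurrences.

\section{Setup and main results}\label{sec:setup}

Let $\xi_F$, for $F\subset[n]$ with $|F|\ge2$, be independent Bernoulli variables with parameters $p_{|F|-1}$, where $p_i=n^{-\al_i}$ and $\al_i\in[0,\infty]$. A set $F$ is a face of $X$ if $\xi_{F'}=1$ for all $F'\subset F$ with $|F'|\ge2$. As in \cite{OS}, let
$$
\psi_j=\sum_{i=1}^j\binom ji\al_i,\qquad \tau_j=\sum_{l=0}^j(1-\psi_l),\qquad q=\min\{i:\al_i>0\}.
$$
Thus $\psi_0=0$ and $\tau_q=q+1-\al_q$. We fix $m\ge1$, write $\beta_{m,n}=\beta_m(X)$, and assume throughout that
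\begin{equation}\label{e:assume}
\al_1,\dots,\al_m<\infty\qquad\text{and}\qquad\psi_m>1.
\end{equation}
If the first condition fails, $X$ has no $m$-faces. If there is a critical dimension $k$, defined by $\psi_k<1<\psi_{k+1}$, the second condition says that $m>k$.

Put $d=\max\{i\le m+1:\al_i>0\}$ and write $m+1=sd+r$ with $1\le r\le d$. Our results involve the $m$-sphere
$$
S=(\partial\Delta^d)^{*s}*\partial\Delta^r,
$$
which was introduced in extremal combinatorics by Nevo \cite{Nevo}. It has
$$
f(S,x)=\big((1+x)^{d+1}-x^{d+1}\big)^s\big((1+x)^{r+1}-x^{r+1}\big).
$$
The order $a$ of its automorphism group is $((d+1)!)^s s!\,(r+1)!$ if $r<d$, and $((d+1)!)^{s+1}(s+1)!$ if $r=d$. With the convention $\infty\cdot0=0$, define
$$
w(K)=f_0(K)-\sum_{i=1}^d\al_if_i(K),\qquad \omega=w(S),\qquad \mu=\frac{n^\omega}{a},\qquad \phi=\tau_q\wedge\omega.
$$
In the setting of \cite{OS} we have $d=m+1$, $S=\partial\Delta^{m+1}$, $a=(m+2)!$ and $\omega=\tau_{m+1}+\al_{m+1}$.

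We begin with the threshold and the SLLN.

\begin{theorem}\label{t:SLLN}
Assume \eqref{e:assume}.\\
$(i)$ If $\omega<0$, then $\P(H_m(X;\mathbb Z)=0)\to1$.\\
$(ii)$ If $\omega=0$, then $\beta_{m,n}$ converges weakly to the Poisson law with mean $1/a$.\\
$(iii)$ If $\omega>0$, then $\beta_{m,n}/n^\omega\to1/a$ a.s., however the complexes for different $n$ are coupled.
\end{theorem}

\begin{remark}
The range $\psi_m<1$ is covered by \cite{Fowler}, so this answers Fowler's problem for all exponents with $\psi_m\ne1$. For example, let $m=2$, $\al_2>0$, $\al_3=0$ and $2\al_1+\al_2>1$. Then $S$ is the triangular bipyramid and $\omega=5-9\al_1-6\al_2$, which takes both signs. For clique complexes, $S$ is the boundary of the cross-polytope and $\omega=(2m+2)(1-m\al_1)<0$, in agreement with \cite{Kahle09}.
\end{remark}

The CLT holds whenever the Betti number grows.

\begin{theorem}\label{t:CLT}
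Assume \eqref{e:assume} and $\omega>0$. Then
$$
\Var(\beta_{m,n})\sim\frac{n^\omega}{a}+\frac{(q+1)!\,f_q(S)^2}{a^2}\,n^{2\omega-\tau_q},
\qquad
\frac{\beta_{m,n}-\E[\beta_{m,n}]}{\sqrt{\Var(\beta_{m,n})}}\Rightarrow\mathcal N(0,1).
$$
\end{theorem}

\begin{remark}
For $0<\al_{m+1}<\infty$ this is \cite[Theorem 2.3]{OS} without condition (2.6) of that paper. Our constants agree with \cite[Lemma 4.3]{OS}; the limiting variances printed in \cite[Theorem 2.3]{OS} are their reciprocals.
\end{remark}

For the lower tail a third exponent is needed:
$$
\kappa=q+\sum_{i=q+1}^{m+1}\binom{m+1}{i}\al_i .
$$
For $\vep\in(0,1)$ let
$$
I_n(\vep)=-\log\P\big(\beta_{m,n}\le(1-\vep)\mu\big),\qquad \chi(\vep)=\vep+(1-\vep)\log(1-\vep)\ge\vep^2/2.
$$

\begin{theorem}\label{t:LD}
Assume \eqref{e:assume} and $\omega>0$, and fix $\vep\in(0,1)$.\\
$(i)$ If $\phi\le\kappa$, then $I_n(\vep)\asymp n^\phi$, and $\liminf_n n^{-\phi}I_n(\vep)\ge c\vep^2$ with $c$ independent of $\vep$. If in addition $\omega<\tau_q$, then $I_n(\vep)\sim\chi(\vep)\mu$.\\
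$(ii)$ If $\kappa<\phi$ and $\al_{m+1}>0$, then $I_n(\vep)\asymp n^\kappa(\log n)^2$.\\
$(iii)$ If $\kappa<\phi$ and $\al_{m+1}=0$, then $cn^\kappa\log n\le I_n(\vep)\le Cn^\kappa(\log n)^2$ for large $n$. If also $d=q$, then $I_n(\vep)\asymp n^\kappa\log n$.
\end{theorem}

\begin{remark}
The order conjectured in \cite{OS} is $n^\phi$, so the conjecture holds if and only if $\phi\le\kappa$. For a counterexample take $m=3$ and $(\al_1,\dots,\al_4)=(0.35,0,0,0.1)$. Here $k=2$, $\tau_1=1.65$, $\omega=1.5$ and $\kappa=1.1$. The true order is $n^{1.1}(\log n)^2$, not $n^{1.5}$. Since $\kappa$ is continuous in the exponents while $\al_1>0$, the conjecture also fails at all nearby exponents.
\end{remark}

\section{Proofs}\label{sec:proofs}

After a deterministic analysis of cycles we prove Theorem \ref{t:LD}, and then Theorems \ref{t:SLLN} and \ref{t:CLT}. Since $H_m(X)$ depends only on the $(m+1)$-skeleton, we set $p_i=1$ for $i>m+1$. If $\al_{m+1}=\infty$, complexes with $(m+1)$-faces never occur and are ignored. For complexes on subsets of $[n]$,
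$$
\P(K\subset X)=n^{w(K)-f_0(K)},\qquad w(K\cup L)=w(K)+w(L)-w(K\cap L).
$$

\subsection{Preliminaries}

\begin{definition}
Two $j$-faces are adjacent if they share $j$ vertices. A complex is \emph{$j$-spanned} if some family of its $j$-faces is connected under adjacency and covers all its vertices. A \emph{missing face} is a minimal set of vertices that is not a face. A complex is \emph{closed} if all its missing faces have dimension at most $d$.
\end{definition}

The complexes $X[U]$ and $S$ are closed. The first lemma refines the vertex ordering argument of \cite{Kahle09,Fowler}.

\begin{lemma}\label{l:order}
If $K$ is $j$-spanned and $U\subset V(K)$, then
$$
f(K,x)-f(K[U],x)\ge\sum_{l=|U|}^{f_0(K)-1}x(1+x)^{l\wedge j}.
$$
\end{lemma}

\begin{proof}
Traversing the spanning family, order the vertices $v_0,v_1,\dots$ so that each $v_l$ forms a face with a set $B_l$ of $l\wedge j$ earlier vertices. The faces $B\cup\{v_l\}$ with $B\subset B_l$ are distinct, and their generating polynomial is $\sum_{l<f_0(K)}x(1+x)^{l\wedge j}$. If $v_l$ is the $(i+1)$st vertex of $U$, then $|B_l\cap U|\le i\wedge j$. So those of these faces that lie in $U$ contribute at most $\sum_{i<|U|}x(1+x)^{i\wedge j}$.
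\end{proof}

For an $m$-spanned $K$ we deduce
\begin{equation}\label{e:order}
w(K)\le w(K[U])-\sum_{l=|U|}^{f_0(K)-1}(\psi_{l\wedge m}-1),
\end{equation}
and, taking $U=\emptyset$,
\begin{equation}\label{e:size}
w(K)\le\tau_m-(f_0(K)-m-1)(\psi_m-1).
\end{equation}
In particular $\omega\le\tau_m-(\psi_m-1)$. Also $\tau_q>0$ whenever $\omega\ge0$. This is clear if $\al_q\le1$; otherwise \eqref{e:order}, with $K=S$ and $U$ a $q$-face, gives $\tau_q>\omega$.

\begin{lemma}\label{l:sub}
Let $K$ be $m$-spanned, and let $L\subset K$ have $u\ge q+1$ vertices. Then $w(L)\ge\tau_q\wedge w(K)$. The inequality is strict if $q+1<u<f_0(K)$.
\end{lemma}

\begin{proof}
If $\psi_{u\wedge m}>1$, then \eqref{e:order} gives $w(L)\ge w(K[V(L)])\ge w(K)$, strictly if $u<f_0(K)$. Otherwise $u<m$ and $\psi_l<1$ for all $l<u$. Then $w(L)\ge w(\Delta^{u-1})=\tau_{u-1}\ge\tau_q$, strictly if $u>q+1$.
\end{proof}

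For $j\ge0$ define $S_j$ as $S$ was defined, with $j$ in place of $m$ and with the same $d$. Let $S_{-1}=\{\emptyset\}$. A copy of $S_j$ is determined by its vertex set and its $d$-faces: it is a simplex boundary if $j<d$, and it is pure and closed if $j\ge d$.

Fix a field of coefficients. A closed complex $Y$ is \emph{$j$-minimal} if $\widetilde H_j(Y)\ne0$ and no proper closed subcomplex has this property. Goff, Klee and Novik \cite[Theorem 3.1]{GKN} proved that $S_j$ minimizes the face numbers among closed $j$-dimensional complexes with nonzero top homology. That is not enough here, because extra vertices increase $w$. We need each extra vertex to bring enough extra faces with it. The decomposition along a missing face and the comparison of $h$-polynomials in the next proof come from \cite{GKN}.

\begin{proposition}\label{p:faces}
Let $Y$ be $j$-minimal, $j\ge0$. Then $Y$ is $j$-spanned, $f_0(Y)\ge f_0(S_j)$, and
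\begin{equation}\label{e:faces}
f(Y,x)\ge f(S_j,x)+\big(f_0(Y)-f_0(S_j)\big)\,x(1+x)^j.
\end{equation}
If $f_0(Y)=f_0(S_j)$ and $f_d(Y)=f_d(S_j)$, then $Y\cong S_j$.
\end{proposition}

\begin{proof}
We use induction on $j$, noting that $S_{-1}$ is the only $(-1)$-minimal complex.

\smallskip\noindent\emph{Step 1: $Y$ and each vertex deletion $Y-v$ are $j$-spanned.}
Take a nonbounding $j$-cycle $z$ of minimal support, and let $Z$ be the complex generated by the support. Consider the subsets of $V(Z)$ all of whose subsets of size at most $d+1$ lie in $Z$. They form a closed subcomplex of $Y$ in which $z$ does not bound. Hence $V(Z)=V(Y)$.

Write $z=v*y+z_1+\dots+z_t$, where the $z_i$ are the restrictions of $z$ to the adjacency components of those faces of its support that avoid $v$. The chains $\partial z_i$ have disjoint supports, and their sum is $-y$. So $z$ is the sum of the cycles $z_i-v*\partial z_i$, whose supports partition that of $z$. One of them does not bound, and therefore $t=1$. As $y=-\partial z_1$, deleting $v$ from a face of the support that contains it leaves a subset of a face of $z_1$. Both claims follow.

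\smallskip\noindent\emph{Step 2: comparison with a join.}
The complex $Y$ has a missing face $G$ of dimension $\ell\le j+1$, since otherwise $\widetilde H_j(Y)=0$. Also $\ell\le d$. For $g\in G$ let $F=G\setminus\{g\}$. The faces not containing $F$ form a proper closed subcomplex $Y'$, so $\widetilde H_j(Y')=0$. The exact sequence of the pair then embeds $\widetilde H_j(Y)$ in
$$
H_j(Y,Y')\cong\widetilde H_{j-\ell}(\lk F).
$$
Every missing face of $\lk F$ is contained in a missing face of $Y$, so this link is closed. It therefore contains a $(j-\ell)$-minimal complex $M_g$, which has no vertex in $G$.

Let $P=f(S_{j-\ell},x)$ and $T=\partial\Delta^\ell*S_{j-\ell}$. If $G'\subsetneq G$, choose $g\in G\setminus G'$. The unions of $G'$ with faces of $M_g$ are faces of $Y$. By induction,
\begin{equation}\label{e:trace}
\sum_{F\in Y:\,F\cap G=G'}x^{|F|}\ge x^{|G'|}P.
\end{equation}
Fix $v\in G$. By \eqref{e:trace}, the faces containing $v$ contribute at least $(x(1+x)^\ell-x^{\ell+1})P$ to $f(Y,x)$. Let $U=(G\setminus\{v\})\cup V(M_v)$, so that $|U|\ge j+1$. By induction,
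$$
f(Y[U],x)\ge(1+x)^\ell f(M_v,x)\ge(1+x)^\ell P+\big(f_0(M_v)-f_0(S_{j-\ell})\big)x(1+x)^j.
$$
Lemma \ref{l:order}, applied to $Y-v$, supplies a further $(f_0(Y)-1-|U|)\,x(1+x)^j$. Adding the three contributions,
\begin{equation}\label{e:T}
f(Y,x)\ge f(T,x)+\big(f_0(Y)-f_0(T)\big)x(1+x)^j,\qquad f_0(Y)\ge f_0(T).
\end{equation}

\smallskip\noindent\emph{Step 3: comparison of joins.}
Put $e_i(y)=1+y+\dots+y^i$. A $j$-dimensional join of spheres $\partial\Delta^{i_1},\partial\Delta^{i_2},\dots$ has $f$-polynomial $\sum_bh_bx^b(1+x)^{j+1-b}$, where $\sum_bh_by^b=e_{i_1}e_{i_2}\cdots$. Here $h_1=f_0-j-1$. For $i\ge b\ge1$,
$$
e_ie_b-e_{i+1}e_{b-1}=y^be_{i-b}.
$$
We can pass from $T$ to $S_j$ by repeatedly replacing a pair of indices $d>i\ge b\ge1$ by $i+1$ and $b-1$, discarding zeros. Hence $h_b(T)\ge h_b(S_j)$ for all $b$, with strict inequality for some $b<d$ unless $T\cong S_j$. This gives $f_0(T)\ge f_0(S_j)$ and \eqref{e:faces} for $T$. With \eqref{e:T} we obtain both statements for $Y$. We also see that $f_d(T)>f_d(S_j)$ if $j\ge d$ and $T\not\cong S_j$.

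\smallskip\noindent\emph{Step 4: equality.}
If $j<d$, then $Y$ has $j+2$ vertices and must be $\partial\Delta^{j+1}$. Let $j\ge d$. By Steps 2 and 3, $T\cong S_j$, and every $M_g$ has vertex set $U_0=V(Y)\setminus G$, of size $f_0(S_{j-\ell})$. Summing \eqref{e:trace} over nonempty $G'$ and using $f_d(Y)=f_d(T)$, we get
$$
f_d(Y[U_0])\le f_d(S_{j-\ell})\le f_d(M_g).
$$
So $M_g$ has the same $d$-faces as $Y[U_0]$, and $M_g\cong S_{j-\ell}$ by induction. Hence all the $M_g$ equal one complex $M$. Then $Y$ contains the closed sphere $\partial G*M\cong S_j$, and equals it by minimality.
\end{proof}

\subsection{Concepts and representations}\label{sec:repr}

Let $\delta_0=(\psi_m-1)\wedge\al_d>0$. A closed $m$-spanned complex is \emph{essential} if it contains an $m$-minimal subcomplex. An essential complex $K$ is \emph{exceptional} if $w(K)\le\omega-\delta_0$.

\begin{lemma}\label{l:ess}
Every essential $K$ has $w(K)\le\omega$. If $K$ is not exceptional, then it contains a copy of $S$ with the same vertices and the same faces of dimension at least $d$.
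\end{lemma}

\begin{proof}
Let $Y\subset K$ be $m$-minimal. By \eqref{e:order} with $U=V(Y)$, and by \eqref{e:faces},
$$
w(K)\le w(Y)-\big(f_0(K)-f_0(Y)\big)(\psi_m-1)\le\omega-\big(f_0(K)-f_0(S)\big)(\psi_m-1).
$$
If $K$ is not exceptional, this forces $f_0(K)=f_0(Y)=f_0(S)$. Since $f(K,x)\ge f(Y,x)\ge f(S,x)$, we must also have $f_d(K)=f_d(Y)=f_d(S)$. Thus $Y\cong S$. The closed complexes $K$ and $Y$ have the same $d$-faces, hence the same higher faces.
\end{proof}

For $W\subset[n]$ put
$$
g(W)=\sum_{U\subset W}(-1)^{|W\setminus U|}\beta_m(X[U]),\qquad\text{so that}\qquad\beta_{m,n}=\sum_{W\subset[n]}g(W).
$$
Group the $m$-faces of $X[W]$ into adjacency components. All $m$-faces of an $(m+1)$-face lie in one component, and different components share no $(m-1)$-face. So $\beta_m(X[U])$ is a sum over these components, and each summand depends only on the part of $U$ covered by its component. A component that misses a vertex of $W$ therefore cancels in $g(W)$. It follows that $g(W)=0$ unless $X[W]$ is essential.

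Let $N(W)$ count the copies of $S$ in $X$ with vertex set $W$, and let $N=\sum_WN(W)$. Then $\E[N]\sim\mu$. If $X[W]$ is not essential, then $g(W)=N(W)=0$. If it is essential but not exceptional, then $g(W)=N(W)=1$ by Lemma \ref{l:ess}, since proper subsets of $W$ are too small to carry homology in dimension $m$. For a fixed large integer $D$ define
$$
\widetilde\beta=\sum_{|W|\le D}g(W)=N+R,\qquad R=\sum_{|W|\le D}\big(g(W)-N(W)\big).
$$
If $R^+$ counts the exceptional subcomplexes of $X$ with at most $D$ vertices, then
\begin{equation}\label{e:R}
|R|\le CR^+,\qquad\E[R^+]=O(n^{\omega-\delta_0}).
\end{equation}
Let $\mathcal B$ be the event that $X$ contains an $m$-spanned complex on $D+1$ vertices. Every larger $m$-spanned complex contains one of this size. Hence, by \eqref{e:size}, for $D$ large enough,
\begin{equation}\label{e:B}
\beta_{m,n}=\widetilde\beta\ \text{ outside }\mathcal B,\qquad\P(\mathcal B)=O(n^{-4m-8}).
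\end{equation}

\subsection{Proof of Theorem \ref{t:LD}}

Write $\mathcal E=\{\beta_{m,n}\le(1-\vep)\mu\}$ and
$$
\pi=\prod_{i=q+1}^{m+1}p_i^{\binom{m+1}i}=n^{q-\kappa}.
$$
For $K\in\{S,\Delta^m\}$, let $\Lambda_K$ be the sum of $\P(A\cup A'\subset X)$ over ordered pairs of copies of $K$ on $[n]$ that share a $q$-face, with $A=A'$ allowed. It is estimated in Lemma \ref{l:var}. Janson's inequality \cite{Janson90} says that, if $Z$ counts the members of a given family of copies of $K$ that lie in $X$, then
\begin{equation}\label{e:Janson}
\P\big(Z\le(1-\lambda)\E[Z]\big)\le\exp\big\{-\chi(\lambda)\E[Z]^2/\Lambda_K\big\},\qquad0<\lambda<1.
\end{equation}

We start with three ways of producing $\mathcal E$. The first two are in the spirit of \cite{OS}. The third plants a hub, a device known from upper tails of subgraph counts \cite{LZ}, and applies Garland's method as in \cite{Kahle14,Fowler}.

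\begin{proposition}\label{p:construct}
$(i)$ $I_n(\vep)=O(n^{\tau_q})$.\\
$(ii)$ If $\omega<\tau_q$, then $\limsup_nI_n(\vep)/\mu\le\chi(\vep)$.\\
$(iii)$ If $\kappa<\phi$, then $I_n(\vep)=O(n^\kappa(\log n)^2)$. If also $d=q$, then $I_n(\vep)=O(n^\kappa\log n)$.
\end{proposition}

\begin{proof}
$(i)$ With probability $(1-p_q)^{\binom n{q+1}}$ there are no $q$-faces, and hence no $m$-faces.

$(ii)$ Fix $\lambda\in(\vep,1)$. By Lemma \ref{l:var}, $\Lambda_S\sim\E[N]\to\infty$, and each copy of $S$ is present with probability $o(1)$. Under these conditions \cite[Theorem 1]{JW} gives
$$
\P\big(N\le(1-\lambda)\E[N]\big)\ge e^{-(1+o(1))\chi(\lambda)\mu}.
$$
The event $\mathcal B^c\cap\{R^+\le n^{\omega-\delta_0/2}\}$ has probability $1-o(1)$ by \eqref{e:R} and \eqref{e:B}. Both events are decreasing, and together they imply $\mathcal E$ for large $n$. Apply Harris' inequality and let $\lambda\downarrow\vep$.

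$(iii)$ Fix a set $H$ of $h$ vertices and condition on all $(q+1)$-sets meeting $H$ being faces. This event has probability at least $p_q^{hn^q}$. If $d=q$, then $\kappa=q$, and $h=1$ makes $X$ a cone. Let $d>q$ and $h=\lceil C_0\pi^{-1}\log n\rceil$, which is $o(n)$ as $\kappa<q+1$. It suffices to show that, for large $C_0$, $H_m(X;\mathbb Q)=0$ with conditional probability $1-o(1)$.

We use two known results. Let $\lambda_2$ denote the second smallest eigenvalue of the normalized Laplacian of a graph.
\begin{itemize}
\item A pure complex of dimension $\ell\ge2$ has zero rational homology in degree $\ell-1$ if the link of each $(\ell-2)$-face is connected with $\lambda_2>1-1/\ell$ \cite{BS}.
\item Given $b,\zeta>0$ there is $C$ such that, for large $u$ and $p\ge C(\log u)/u$, the graph $G(u,p)$ is connected with $\lambda_2>1-\zeta$ with probability at least $1-u^{-b}$ \cite{HKP}.
\end{itemize}

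Given a face $\sigma$ with at most $m+1$ vertices, the vertices $v\in H\setminus\sigma$ satisfy $\sigma\cup\{v\}\in X$ independently, each with probability at least $\pi$. By a union bound, with probability $1-o(1)$ every such face has such an extension.

For a face $\sigma$ with $m$ vertices, let $G_\sigma$ be the graph of $(\lk\sigma)[H]$. Each vertex of $H\setminus\sigma$ belongs to it independently with probability $\pi_0$, and given its $u$ vertices it has law $G(u,\pi_1)$. Here
$$
\pi_0=\prod_{i=q+1}^{m}p_i^{\binom mi},\qquad\pi_1=\prod_{i=q+1}^{m+1}p_i^{\binom m{i-1}}\le n^{-\al_d},\qquad\pi_0\pi_1=\pi.
$$
By Chernoff's bound, $u\ge h\pi_0/2$ except with probability $\exp(-cn^{\al_d})$. In that case $u\ge n^{\al_d}$ and $u\pi_1\ge(C_0/2)\log u$. Take $b=(m+1)/\al_d$. With probability $1-o(1)$, every $G_\sigma$ is then connected with $\lambda_2>1-1/(m+1)$.

For a face $F$ disjoint from $H$, with $|F|=j\le m+1$, let $L_F=(\lk F)[H]$. The empty face is allowed. The $(m+1-j)$-skeleton of $L_F$ is pure, and for $j\le m$ its links in codimension two are among the graphs $G_\sigma$. So $\widetilde H_{m-j}(L_F;\mathbb Q)=0$. This follows from \cite{BS} if $j<m$, from connectivity if $j=m$, and from nonemptiness if $j=m+1$. Finally, filter $X$ by the number $j$ of vertices of a face outside $H$. The $m$th homology of the $j$th quotient is $\bigoplus_{|F|=j}\widetilde H_{m-j}(L_F)=0$. Hence $H_m(X;\mathbb Q)=0$.
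\end{proof}

We turn to upper bounds on $\P(\mathcal E)$, and first isolate the vertices of high degree. Put
$$
\rho=\phi\wedge\kappa,\qquad\eta=(\al_q\wedge1)/2,\qquad\delta=\tfrac13\big(\delta_0\wedge(\eta/q)\big).
$$
A \emph{hub} is a pair $(H,\Gamma)$, where $\Gamma$ is a family of $(q+1)$-sets meeting $H\subset[n]$ and each vertex of $H$ lies in more than $n^{q-\eta}$ of them. If $|\Gamma|=b\ge1$, then $|H|\le h_b:=(q+1)bn^{\eta-q}$, and $h_b=o(b)$. So for large $n$, uniformly in $b\ge1$,
\begin{equation}\label{e:hubs}
\sum_{(H,\Gamma):\,|\Gamma|=b}p_q^b\le\sum_{1\le h\le h_b}n^h\Big(\frac{ehn^qp_q}{b}\Big)^b\le n^{-\al_qb/4}.
\end{equation}
Given a hub, write $V=[n]\setminus H$. Let $\P^*$ be the law of $X$ conditioned on $\Gamma$ being the set of $q$-faces meeting $H$. Let $\mathcal D$ be the event that each vertex lies in at most $n^{q-\eta}$ of the $q$-faces of $X[V]$.

The vertices lying in more than $n^{q-\eta}$ of the $q$-faces of $X$, together with the $q$-faces that meet them, form a hub for which $\mathcal D$ holds. So \eqref{e:hubs} gives, for $B\ge1$,
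\begin{equation}\label{e:split}
\P(\mathcal E)\le2n^{-\al_qB/4}+2\max_{(H,\Gamma):\,|\Gamma|\le B}\P^*(\mathcal E\cap\mathcal D).
\end{equation}
We only use $B=O(n^\rho\log n)$. Then $|H|=O(n^{1-\al_q+\eta}\log n)=o(n)$.

The \emph{hub variables} of an $(m+1)$-set $\sigma\subset V$ are the $\xi_{F\cup\{v\}}$ with $v\in H$, $F\subset\sigma$ and $|F|\ge q+1$. The next estimate is the core of the argument. Its count of sequences of nearly disjoint configurations adapts the high moment method for upper tails; see \cite{JOR}.

\begin{proposition}\label{p:key}
Fix $c_0>0$ and $K\in\{S,\Delta^m\}$. Let $\A$ be a family of at least $c_0n^{f_0(K)}$ copies of $K$ with vertices in $V$. Suppose that each $A\in\A$ has a marked $m$-face $\sigma_A$ and an event $\mathcal G_A$, determined by the hub variables of $\sigma_A$, such that on $\{A\subset X\}\cap\mathcal G_A$:
\begin{itemize}
\item $\sigma_A\cup\{v\}\notin X$ for every $v\in H$;
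\item $X$ has an $m$-cycle $z_A$ whose support contains $\sigma_A$, and every $m$-face of this support inside $V$ belongs to $A$.
\end{itemize}
Let $\nu=\sum_{A\in\A}\P(A\subset X)$ and $\gamma=|\A|^{-1}\sum_{A\in\A}\P^*(\mathcal G_A)$. Then for $n\ge n_0(c_0)$, $\lambda\in(0,1)$ and $\zeta\in[n^{-\delta},1)$,
\begin{multline*}
\P^*\big(\{\beta_{m,n}\le(\gamma-\lambda-3\zeta)\nu\}\cap\mathcal D\big)\\
\le\frac3\zeta\exp\Big\{-\chi(\lambda)\frac{(1-\zeta)^2\nu^2}{\Lambda_K}\Big\}+\exp\Big\{-\frac\zeta3\,n^{\rho+\delta}\Big\}.
\end{multline*}
\end{proposition}

\begin{proof}
Put $\theta=w(K)$, so that $\nu\ge c_0n^\theta$, and put $t=\lceil n^{\rho+\delta}\rceil$. Let $J$ be a family of $(q+1)$-subsets of $V$. Call $A\in\A$ \emph{$J$-free} if none of its $q$-faces is in $J$. A \emph{witness for $J$} is a $J$-free copy $A$ together with one of the following:
\begin{enumerate}
\item[(a)] nothing else, in which case its complex is $A$;
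\item[(b)] a vertex $v\in V\setminus\sigma_A$, in which case its complex is the union of $A$ and the simplex on $\sigma_A\cup\{v\}$;
\item[(c)] another $J$-free copy $A'\in\A$ containing $\sigma_A$, in which case its complex is $A\cup A'$.
\end{enumerate}
The witness \emph{occurs} if its complex lies in $X$ and, in case (a), $\mathcal G_A$ fails.

A \emph{history} is a sequence of $i\le t$ witnesses in which the $l$th is a witness for $J_{l-1}$. Here $J_l$ is the set of $q$-faces of the complexes of the first $l$ witnesses. We also require that no vertex lie in more than $n^{q-\eta}$ members of $J_i$. A history occurs if all its witnesses do.

Fix a history and write $J=J_i$, so that $|J|\le Ct$. Call $\xi_F$ \emph{fresh} if $F\cap V$ contains a $(q+1)$-set outside $J$. The fresh variables are independent of the occurrence of the history. All nonconstant variables of a $J$-free copy $A$ are fresh, and so are the hub variables of $\sigma_A$.

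\smallskip\noindent\emph{Step 1: given that the history occurs, the expected number of occurring witnesses for $J$ is at most $(1-\gamma+\zeta)\nu$.}

Type (a) contributes at most $(1-\gamma)\nu$. We show that the other types contribute $O(n^{\theta-2\delta})$, which is $o(\zeta\nu)$.

Type (c) exists only for $K=S$. If $V(A)\ne V(A')$, then $w(A\cap A')\ge\omega+\psi_m-1$ by \eqref{e:order}. Otherwise $A\cap A'$ misses a $d$-face of $A$. In both cases $w(A\cup A')\le\omega-\delta_0$, so the contribution is $O(n^{\theta-\delta_0})$.

Consider type (b) with $v\notin V(A)$. The faces $F\cup\{v\}$ with $F\subset\sigma_A$ and $|F|\ge q+1$ have fresh variables, and these give a factor $\pi$. Each set $F\cup\{v\}$ with $F\subset\sigma_A$ and $|F|=q$ gives a factor $p_q$, unless it lies in $J$. A given $\sigma$ is marked in $O(n^{f_0(K)-m-1})$ copies. Recall that $|J|\,n^{-q}\pi=O(n^\delta)$. There are three cases.
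\begin{itemize}
\item None of these sets lies in $J$. The contribution is $O(n^{\theta+1-\psi_{m+1}})$.
\item Some but not all lie in $J$. There are $O(|J|n^{m+1-q})$ such pairs $(\sigma,v)$, and they contribute $O(n^{\theta+\delta-\al_q})$.
\item All lie in $J$. By the Kruskal--Katona theorem, a $q$-uniform hypergraph with $u$ edges has $O(u^{(m+1)/q})$ cliques of size $m+1$. So the number of such pairs $(\sigma,v)$ is at most
$$
C\sum_v\deg_J(v)^{(m+1)/q}\le C|J|\,n^{m+1-q-\eta/q},
$$
and they contribute $O(n^{\theta+\delta-\eta/q})$.
\end{itemize}

There remains type (b) with $v\in V(A)$, which requires $K=S$. As $A$ is closed, $\sigma_A\cup\{v\}$ contains a $(d+1)$-set $F\notin A$, and $v\in F$. If $d>q$, then $F\setminus\{v\}$ contains a $q$-face of $A$, so $\xi_F$ is fresh. If $d=q$, then $\xi_F$ is fresh unless $F\in J$. Since $\rho\le\tau_q$, the contribution is
$$
O\big(n^{\theta-\al_d}+|J|n^{\theta-q-1}\big)=O\big(n^{\theta-\al_d}+n^{\theta+\delta-\al_q}\big).
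$$
By the choice of $\delta$, all these bounds are $O(n^{\theta-2\delta})$.

\smallskip\noindent\emph{Step 2: few free copies are unlikely.}

Let $N_J$ count the $J$-free copies in $X$. Call the history \emph{stuck} if $N_J\le(1-\lambda-\zeta)\nu$. This event depends only on fresh variables. The proportion of members of $\A$ that are not $J$-free is $O(|J|n^{-q-1})=o(\zeta)$. So the mean of $N_J$ is at least $(1-\zeta)\nu$. By \eqref{e:Janson}, the history is stuck with probability at most
$$
Q=\exp\{-\chi(\lambda)(1-\zeta)^2\nu^2/\Lambda_K\}.
$$

\smallskip\noindent\emph{Step 3: a small Betti number forces many histories.}

Suppose that $\beta_{m,n}\le(\gamma-\lambda-3\zeta)\nu$ and that $\mathcal D$ holds. Take an occurring history of length less than $t$. Consider the $J$-free copies $A\subset X$ that are not the first component of any occurring witness for $J$. For each of them $\sigma_A$ is a maximal face of $X$, so its coefficient vanishes on all boundaries. That coefficient is nonzero in $z_A$, and it is zero in $z_{A'}$ for every other such copy $A'$. Hence these cycles are independent in homology, and there are at most $\beta_{m,n}$ of them.

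If the history is not stuck, it therefore has at least $M=(1-\gamma+2\zeta)\nu$ occurring extensions by one witness. The degree requirement on these extensions holds because of $\mathcal D$.

Place unit mass on the empty history. Let each occurring history of length less than $t$ that is not stuck divide its mass equally among its occurring extensions. A history of length $i$ receives at most $M^{-i}$. Thus
\begin{multline*}
1\le\sum_{i<t}M^{-i}\,\#\{\text{occurring stuck histories of length }i\}\\
+M^{-t}\,\#\{\text{occurring histories of length }t\}.
\end{multline*}
We have $(1-\gamma+\zeta)\nu/M\le1-\zeta/3$. By Steps 1 and 2, the right side has mean at most $Q\sum_{i<t}(1-\zeta/3)^i+(1-\zeta/3)^t$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LD}]
The upper bounds on $I_n(\vep)$ are in Proposition \ref{p:construct}. For the lower bounds, fix a hub with $|\Gamma|\le B$. For an $(m+1)$-set $\sigma\subset V$, let $u(\sigma)$ count the $v\in H$ such that $F\cup\{v\}\in\Gamma$ for all $q$-subsets $F\subset\sigma$. Given $\sigma\in X$, each of these vertices independently extends $\sigma$ to a face with probability $\pi$, and no other vertex of $H$ does. Counting pairs $(\sigma,v)$ through a member of $\Gamma$ gives
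\begin{equation}\label{e:cover}
\sum_\sigma\pi u(\sigma)\le Bn^{m+1-\kappa}.
\end{equation}
Put $\Theta=n^{-m-1}\sum_\sigma\big(1\wedge\pi u(\sigma)\big)$, so that $\Theta\le Bn^{-\kappa}$.

Apply Proposition \ref{p:key} to the family of all copies of $S$ in $V$, marked arbitrarily. Let $\mathcal G_A$ be the event that the hub variables of $\sigma_A$ allow no extension by a vertex of $H$, and let $z_A$ be the fundamental cycle. Then $\nu\sim\mu$ and $1-\gamma\le C\Theta$. Fix $\lambda\in(0,\vep)$ and $\zeta\in(0,(\vep-\lambda)/4)$. There is $c_1\in(0,1)$ such that, uniformly over hubs with $\Theta\le c_1$,
\begin{equation}\label{e:light}
\P^*(\mathcal E\cap\mathcal D)\le\exp\Big\{-(1-o(1))\chi(\lambda)(1-\zeta)^2\frac{\mu^2}{\Lambda_S}\Big\}+\exp\Big\{-\frac\zeta3n^{\rho+\delta}\Big\}.
\end{equation}
By Lemma \ref{l:var}, $\mu^2/\Lambda_S\asymp n^\phi$.

\smallskip\noindent\emph{\underline{Case I}: $\phi\le\kappa$.}
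Take $B=c_1n^\phi$, so that $\Theta\le c_1$ for every hub in \eqref{e:split}. The first term of \eqref{e:light} dominates both the second one and $n^{-\al_qB/4}$. Letting $\lambda\uparrow\vep$ and $\zeta\downarrow0$, we get
$$
\liminf_nI_n(\vep)\Lambda_S/\mu^2\ge\chi(\vep).
$$
Since $\Lambda_S\sim\mu$ when $\omega<\tau_q$, this proves $(i)$.

\smallskip\noindent\emph{\underline{Case II}: $\kappa<\phi$.}
Take $B=c_1n^\kappa$. Now $n^{-\al_qB/4}$ dominates, so $I_n(\vep)\ge cn^\kappa\log n$. This proves $(iii)$.

\smallskip\noindent\emph{\underline{Case III}: $\kappa<\phi$ and $\al_{m+1}>0$.}
We show that a hub which is too small to kill all the homology, but may kill a fixed proportion of the original classes, creates many more new ones. Put
$$
\delta'=\tfrac14\big(\delta\wedge(\phi-\kappa)\big),\qquad c_2=c_1\delta'/16,\qquad B=c_2n^\kappa\log n.
$$
Hubs with $\Theta\le c_1$ are handled by \eqref{e:light}, so let $\Theta>c_1$. Take $K=\Delta^m$ and
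$$
\A=\{\sigma:\ c_1/2\le\pi u(\sigma)\le(\delta'/4)\log n\}.
$$
The sets $\sigma$ below this range contribute at most $c_1/2$ to $\Theta$. By \eqref{e:cover}, those above it contribute at most $c_1/4$. Hence $|\A|\ge c_1n^{m+1}/4$.

Let $\mathcal G_\sigma$ be the event that the hub variables of $\sigma$ allow no extension by a vertex of $H$, but allow all proper subsets of $\sigma\cup\{v\}$ to be faces for some $v\in H$. We take $z_\sigma=\partial(\sigma\cup\{v\})$, whose only $m$-face inside $V$ is $\sigma$. With $u=u(\sigma)$ and $n$ large, we have $\pi\le p_{m+1}\le1/2$, and so
\begin{align*}
\P^*(\mathcal G_\sigma)&=(1-\pi)^u-(1-\pi/p_{m+1})^u\ge(1-\pi)^u\big(1-(1-\pi)^u\big)\\
&\ge n^{-\delta'/2}(1-e^{-c_1/2})\ge5n^{-\delta'}.
\end{align*}
Take $\lambda=\zeta=n^{-\delta'}$ in Proposition \ref{p:key}. Since $\tau_m\ge\omega+\psi_m-1$, we have $(\gamma-\lambda-3\zeta)\nu\ge cn^{\tau_m-\delta'}\ge\mu$. Also $\nu^2/\Lambda_K\ge cn^\phi$ by Lemma \ref{l:var}. Therefore
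$$
\P^*(\mathcal E\cap\mathcal D)\le3n^{\delta'}e^{-cn^{\phi-2\delta'}}+e^{-n^{\kappa+\delta-\delta'}/3}\le e^{-n^{\kappa+\delta'}}.
$$
Now \eqref{e:split} gives $I_n(\vep)\ge cn^\kappa(\log n)^2$, which proves $(ii)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:SLLN}}

$(i)$ Suppose that $\mathcal B$ fails and that $H_m(X;\mathbb F)\ne0$ for some field $\mathbb F$. By Proposition \ref{p:faces}, $X$ contains a complex $Y$ with at most $D$ vertices and $w(Y)\le\omega$. The latter event does not involve $\mathbb F$, and has probability $O(n^\omega)$. So with probability $1-o(1)$ the $m$th homology vanishes over all fields at once. The universal coefficient theorem then gives $H_m(X;\mathbb Z)=0$.

$(ii)$ By \eqref{e:R} and \eqref{e:B}, $\P(\beta_{m,n}\ne N)\to0$. The variable $N$ is a sum of indicators that are increasing functions of independent variables. For such a sum \cite[Chapter 2]{BHJ}, the total variation distance to the Poisson law with the same mean is at most
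$$
\Var(N)-\E[N]+2\sum_A\P(A\subset X)^2.
$$
This tends to zero by Lemma \ref{l:var}, as $\tau_q>0$. Finally, $\E[N]\to1/a$.

$(iii)$ By Lemma \ref{l:ess}, Lemma \ref{l:cum} applies to $\widetilde\beta$ with $\theta=\omega$. It gives
\begin{equation}\label{e:cum}
\operatorname{cum}_j\big(\widetilde\beta/n^{\omega-\phi/2}\big)=O\big(n^{-(j-2)\phi/2}\big),\qquad j\ge2,
\end{equation}
where $\operatorname{cum}_j$ is the $j$th cumulant and $\phi>0$. Hence $\E[(\widetilde\beta-\E[\widetilde\beta])^{2j}]=O(n^{j(2\omega-\phi)})$, and for each $\vep>0$,
$$
\P\big(|\widetilde\beta-\E[\widetilde\beta]|>\vep n^\omega\big)=O(n^{-j\phi}).
$$
This is summable in $n$ when $j\phi>1$, and so is $\P(\mathcal B)$. Since $\E[\widetilde\beta]\sim\mu$ by \eqref{e:R}, the Borel--Cantelli lemma gives the claim. \qed

\subsection{Proof of Theorem \ref{t:CLT}}

Lemma \ref{l:cum} applies to $R$ with $\theta=\omega-\delta_0$, so $\Var(R)=O(n^{2\omega-\phi-\delta_0})$. By Lemma \ref{l:var}, $\Var(\widetilde\beta)\sim\Var(N)\asymp n^{2\omega-\phi}$, with the stated asymptotics. By \eqref{e:cum}, all cumulants of order $j\ge3$ of the standardized $\widetilde\beta$ tend to zero. Hence it converges weakly to $\mathcal N(0,1)$.

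We have $\beta_{m,n}\le n^{m+1}$, and $\|\widetilde\beta\|_4=O(n^\omega)$ with $\omega\le m+1$. So \eqref{e:B} and H\"older's inequality give
$$
\|\beta_{m,n}-\widetilde\beta\|_2\le\big(n^{m+1}+\|\widetilde\beta\|_4\big)\P(\mathcal B)^{1/4}\to0.
$$
Both conclusions therefore pass from $\widetilde\beta$ to $\beta_{m,n}$. \qed

\section{Appendix}

The following two computations use the classical method for subgraph counts \cite{Janson88,Ruc}. The input specific to our model is Lemma \ref{l:sub}.

\begin{lemma}\label{l:var}
Let $\omega\ge0$. Then $\Lambda_K=O(n^{2w(K)-\phi})$ for $K\in\{S,\Delta^m\}$, and
$$
\Var(N)\sim\Lambda_S\sim\mu+(q+1)!\,f_q(S)^2\mu^2n^{-\tau_q}.
$$
\end{lemma}

\begin{proof}
Pairs of copies whose intersection is isomorphic to $L$ contribute $O(n^{2w(K)-w(L)})$ to $\Lambda_K$. Since $w(K)\ge\omega$, Lemma \ref{l:sub} gives $w(L)\ge\phi$, and the first claim follows.

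Let $K=S$. Copies with no common $q$-face occur independently. For the other pairs, the covariance is $\P(A\cup A'\subset X)(1-\P(A\cap A'\subset X))$, and $\P(A\cap A'\subset X)\le p_q\to0$. Hence $\Var(N)\sim\Lambda_S$.

The pairs with $A=A'$ contribute $\E[N]\sim\mu$. A fixed $(q+1)$-set is a face of a proportion $f_q(S)/\binom n{q+1}$ of all copies. So the pairs meeting in exactly one $q$-simplex contribute, asymptotically,
$$
\binom n{q+1}\Big(\frac{f_q(S)\mu}{\binom n{q+1}}\Big)^2\frac1{p_q}\sim(q+1)!\,f_q(S)^2\mu^2n^{-\tau_q}.
$$
Every other pair has $w(L)>\phi$, and so contributes a lower order. If $f_0(L)<f_0(S)$, this is the strict part of Lemma \ref{l:sub}. Otherwise $L$ misses a $d$-face of $A$, and $w(L)\ge\omega+\al_d$.
\end{proof}

\begin{lemma}\label{l:cum}
Let $Z=\sum_{|W|\le D}h(W)$, where the $h(W)$ are uniformly bounded functions of $X[W]$ that vanish unless $X[W]$ is $m$-spanned and $w(X[W])\le\theta$. Then, for each $j\ge1$,
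$$
\operatorname{cum}_j(Z)=O\big(n^{j\theta-(j-1)(\tau_q\wedge\theta)}\big).
$$
\end{lemma}

\begin{proof}
Join $W_i$ and $W_l$ when $|W_i\cap W_l|\ge q+1$. By independence, the joint cumulant of $h(W_1),\dots,h(W_j)$ vanishes unless this graph is connected. Expand it into products of moments. Its absolute value is at most
$$
C\sum\P(K_1\cup\dots\cup K_j\subset X),
$$
where $K_i$ ranges over the $m$-spanned complexes on $W_i$ with $w(K_i)\le\theta$. Here we used $\P(K\subset X)\P(K'\subset X)\le\P(K\cup K'\subset X)$.

Reorder the sets so that each is joined to an earlier one. For $i\ge2$, the complex $L_i=K_i\cap(K_1\cup\dots\cup K_{i-1})$ then has at least $q+1$ vertices. By Lemma \ref{l:sub},
$$
w(K_i)-w(L_i)\le(w(K_i)-\tau_q)\vee0\le\theta-(\tau_q\wedge\theta).
$$
Thus $w(K_1\cup\dots\cup K_j)\le j\theta-(j-1)(\tau_q\wedge\theta)$. There are boundedly many isomorphism types of tuples $(K_1,\dots,K_j)$, and each contributes $O(n^{w(K_1\cup\dots\cup K_j)})$.
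\end{proof}

\end{document}
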